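\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\T}{Teich}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Orbit growth of subgroups of mapping class groups\\ via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Gekhtman--Ma asymptotic formula for the orbit growth, in Teichm\"uller space, of a non-elementary subgroup of the mapping class group with finite Bowen--Margulis measure. The proof takes place in the space of measured foliations, where one computation yields both mixing and counting.
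\end{abstract}

\section{Introduction}
For a discrete group of isometries of a negatively curved space, the number of orbit points in a ball of radius $R$ is often asymptotic to a multiple of $e^{\delta R}$. Margulis \cite{Mar} showed this for fundamental groups of closed manifolds. Roblin \cite{Rob} extended it to groups acting on $\mathrm{CAT}(-1)$ spaces with finite Bowen--Margulis measure and nonarithmetic length spectrum. Teichm\"uller space is not negatively curved, but Gekhtman and Ma \cite{GM} found that the same formula holds there. The purpose of this paper is to give a simpler proof of their theorem.

Let $S$ be a closed connected orientable surface of genus at least two, and let $d$ be the Teichm\"uller metric on $\T(S)$. Let $G\le\Mod(S)$ be non-elementary, meaning that it contains two independent pseudo-Anosov elements, and let $\delta\in(0,\infty)$ be its critical exponent. The Bowen--Margulis measure $\mu_G$ on $QD^1(S)/G$ is built from a $\delta$-conformal density $(\nu_x)$ carried by the uniquely ergodic foliations (see Section~\ref{sec:BM}). We write $\|\cdot\|$ for the total mass of a measure.

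\begin{theorem}[Theorem~\ref{thm:count}]\label{thm:intro}
If $\mu_G$ is finite, then for all $x,y\in\T(S)$,
\[
\lim_{R\to\infty}\frac{\#\{g\in G: d(x,gy)\le R\}}{e^{\delta R}}
=\frac{\|\nu_x\|\,\|\nu_y\|}{\delta\,\|\mu_G\|}.
\]
\end{theorem}

The right side is unchanged when the density is rescaled. It is the constant given by the equidistribution theorem of \cite[Section 5.4]{GM}, and it takes the form $1/\|\mu_G\|$ displayed in \cite[Theorem 1.1]{GM} under the normalization $\|\nu_x\|\|\nu_y\|=\delta$. We also prove that equidistribution theorem, and that the limit is zero when $G$ is convergent or $\mu_G$ is infinite.

The case $G=\Mod(S)$ is due to Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}, and convex cocompact groups were studied by Gekhtman \cite{Gek}. The existing proof of the general case has three stages. The first is nonarithmeticity of the length spectrum. The argument for it in the first version of \cite{GM} contains a mistake, and a proof was supplied by Choi and Kim \cite[Theorem 1.1 and Remark 1.3]{CK}. The second stage deduces mixing, using double ergodicity and the asymptotic behavior of Teichm\"uller rays. The third adapts the cone and corridor estimates of Roblin and Link \cite{Link} to the Gardiner--Masur boundary, by means of optimal geodesics.

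Our proof uses no ergodicity theorem, no length spectrum, no convergence or contraction property of geodesics, and no cones or corridors. It rests on the fact that a long mapping class, once rescaled, acts on measured foliations like the rank one map $E\mapsto i(E,\eta)\xi$ (Lemma~\ref{lem:rankone}). Dominated convergence then expresses every limit of correlations of the geodesic flow through a limit of orbit counting measures (Proposition~\ref{prop:corr}). This formula is used twice. Its shape reduces mixing to the following statement, and once mixing is known it identifies the limit of the counting measures.

\begin{theorem}[Theorem~\ref{thm:rigid}]\label{thm:intro2}
Suppose that the density has no atoms. A locally integrable function on $QD^1(S)$ that agrees almost everywhere both with a function of the vertical foliation and with a function of the horizontal foliation is almost everywhere constant.
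\end{theorem}

The geometric idea behind Theorem~\ref{thm:intro2} is due to Choi and Kim \cite[Lemma 2.4]{CK}: in train track coordinates $i(\cdot,H)$ is convex, piecewise linear away from $H$, and zero at $H$. They combine this with cross-ratios of pseudo-Anosov fixed points, an invariant train track and a linear recurrence in a tensor product. We replace those steps by the choice of a smallest affine subspace of positive measure, a device familiar from Furstenberg's work on random matrix products.

The other steps also have precedents. For powers of a pseudo-Anosov element, Lemma~\ref{lem:rankone} is \cite[Lemma 2.2]{CK}, and effective estimates in the same spirit are due to Arana-Herrera \cite{AH}. Lemma~\ref{lem:shadow} is a form of Sullivan's shadow argument \cite{Sul}. Counting by unfolding a correlation goes back to \cite{Mar,Rob}. Proving mixing through weak limits is the method of Babillot \cite{Bab} and Coud\`ene \cite{Coud}, and we use normality of the limit operator as in proofs of the Howe--Moore theorem.

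\section{Background on Teichm\"uller theory}
This section lists the classical facts on which the proof relies.

\medskip\noindent\textbf{Extremal length.}
Let $\MF$ be the space of measured foliations on $S$, including $0$, and let $\MF^*=\MF\setminus\{0\}$. The intersection number $i$ is continuous, symmetric, $\Mod(S)$-invariant and homogeneous in each variable, and $i(F,F)=0$. For $x\in\T(S)$ put $|F|_x=\Ext_x(F)^{1/2}$. This is a continuous proper function of $F$, homogeneous of degree one and positive on $\MF^*$, and $|gF|_{gx}=|F|_x$. We identify the compact sphere $\Sigma_x=\{F:|F|_x=1\}$ with $\PMF$. By \cite{Ker} and \cite{Min},
\begin{equation}\label{eq:ineq}
|F|_x\le e^{d(x,y)}|F|_y,\qquad i(F,H)\le|F|_x|H|_x .
\end{equation}

\medskip\noindent\textbf{Teichm\"uller geodesics.}
A pair $(F,H)$ \emph{fills} if $i(F,E)+i(H,E)>0$ for all $E\in\MF^*$. This is an open condition. Taking vertical and horizontal foliations identifies the space $QD^1(S)$ of unit area quadratic differentials, equivariantly and homeomorphically, with
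\[
Q=\{(F,H)\text{ filling}: i(F,H)=1\};
\]
see \cite{HM,GaM}. Let $\pi:Q\to\T(S)$ be the projection. If $z=\pi(F,H)$, then $|F|_z=|H|_z=1$. The geodesic flow is $a_t(F,H)=(e^tF,e^{-t}H)$. The curves $t\mapsto\pi(a_tq)$ are unit speed geodesics, and any two points are joined by one. The group $\Mod(S)$ acts properly discontinuously on the proper metric space $\T(S)$.

\medskip\noindent\textbf{Uniquely ergodic foliations.}
Let $\U\subset\MF^*$ be the Borel set of arational, uniquely ergodic foliations. By \cite[Theorem 1.12]{Rees},
\begin{equation}\label{eq:UE}
F\in\U\ \text{ and }\ i(F,E)=0\quad\Longrightarrow\quad E\in\R_{\ge0}F.
\end{equation}
In particular $F\in\U$ fills with every foliation that is not a multiple of $F$. A mapping class fixing an arational foliation together with its measure has finite order \cite[Expos\'e 9]{FLP}. As $\Mod(S)$ is virtually torsion-free, points of $\U$ have finite stabilizers.

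\medskip\noindent\textbf{Train tracks.}
The nonnegative weights on a recurrent train track $\tau$ form a rational polyhedral cone $V_\tau$, which embeds in $\MF$. Finitely many cones of maximal tracks cover $\MF$ \cite{PH}; we call them \emph{charts}.
\begin{itemize}
\item[(T1)] For every $H\in\MF$, the function $i(\cdot,H)$ is convex on each chart. This is \cite[Theorem A.1]{Mir} when $H$ is a curve (see also \cite{EMM}), and weighted curves are dense in $\MF$.
\item[(T2)] Two tracks that carry $F$ both carry a third track that carries $F$ \cite[Theorems 2.3.1 and 2.8.5]{PH}. Carrying induces an integral linear map between the cones of weights.
\item[(T3)] If $F,H\in\U$ are not proportional, then $F$ is carried by a track $\sigma$ such that $i(\cdot,H)$ is linear on $V_\sigma$ (cf.\ \cite{Pap} and \cite[Section 3.4]{PH}).
\end{itemize}
We recall the construction for (T3). Realize $F,H$ as the two foliations of a quadratic differential. Slit $S$ along the saddle connections of $F$ and along an initial segment of each remaining separatrix of $F$. Since $F$ is arational, the slits form a forest and open into polygons with at least three cusps. Since $H$ is minimal, its leaves are cut into compact arcs. These are the ties of a track $\sigma$ carrying $F$. A multicurve carried by $\sigma$ with weights $v_b$ can be drawn transverse to $H$, so it minimizes $H$-measure in its isotopy class \cite[Expos\'e 5]{FLP}. Thus $i(v,H)=\sum_b v_bh_b$, where $h_b$ is the $H$-measure of the branch $b$. This extends to $V_\sigma$ by homogeneity and continuity.

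\section{The Bowen--Margulis measure}\label{sec:BM}
\subsection{Conformal densities}
By a \emph{$\delta$-conformal density} we mean a family $(\nu_x)_{x\in\T(S)}$ of nonzero finite Borel measures on $\PMF$, carried by the image of $\U$, such that
\begin{equation}\label{eq:conf}
g_*\nu_x=\nu_{gx}\quad(g\in G),\qquad
\frac{d\nu_x}{d\nu_y}([F])=\Big(\frac{|F|_y}{|F|_x}\Big)^{\delta}.
\end{equation}
The group $G$ is \emph{convergent} if $\sum_g e^{-\delta d(x,gx)}<\infty$, and \emph{divergent} otherwise. For divergent groups the Patterson--Sullivan construction gives such a density \cite{Coul,Yang}, and this is the one from which $\mu_G$ is defined in \cite{GM}. We fix any $\delta$-conformal density and use nothing about it beyond the definition.

Regard $\nu_x$ as a measure on $\Sigma_x$. Define measures $m$ on $\MF^*$ and $\tilde\mu$ on $Q$ by
\begin{align}
m(u)&=\iint u(e^s\xi)\,e^{\delta s}\,ds\,d\nu_x(\xi),\label{eq:m}\\
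\tilde\mu(\phi)&=\iiint\phi\Big(e^s\xi,\frac{e^{-s}\eta}{i(\xi,\eta)}\Big)\,
\frac{ds\,d\nu_x(\xi)\,d\nu_x(\eta)}{i(\xi,\eta)^{\delta}}.\label{eq:mu}
\end{align}
Here and below, pairs that do not fill are omitted from integrals. By \eqref{eq:conf}, the integral $\int_{\Sigma_x}k\,d\nu_x$ is independent of $x$ whenever $k$ is homogeneous of degree $-\delta$. Hence $m$ and $\tilde\mu$ are independent of $x$, and so are $G$-invariant. The measure $m$ is the analogue for $G$ of the Thurston measure (cf.\ \cite{ABEM,CK0}). It is carried by $\U$ and satisfies $m(rA)=r^\delta m(A)$.

The measure $\tilde\mu$ is flow-invariant. It is the measure of \cite[Section 3]{GM}, where the weight is written $e^{\delta\rho_x(\xi,\eta)}$: for $\xi,\eta\in\Sigma_x$ and $z$ on the geodesic they determine, $\rho_x(\xi,\eta)=-\log(|\xi|_z|\eta|_z)=-\log i(\xi,\eta)$. The \emph{Bowen--Margulis measure} $\mu=\mu_G$ is the quotient measure on $Q/G$, characterized by
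\[
\mu(\bar\phi)=\tilde\mu(\phi),\qquad\text{where }\ \bar\phi=\sum_{g\in G}\phi\circ g .
\]

\begin{lemma}\label{lem:atoms}
If $\nu_x$ has an atom, then $G$ is convergent and $\mu$ is infinite.
\end{lemma}
\begin{proof}
Let $[\zeta]$ be an atom, with $\zeta\in\U$. The segment $(0,1]\zeta$ has finite positive $m$-measure, so $g\zeta=r\zeta$ with $g\in G$ forces $r=1$. The stabilizer of $[\zeta]$ in $G$ therefore has finite order $k$. By \eqref{eq:conf} and \eqref{eq:ineq},
\[
k\|\nu_x\|\ge\sum_g\nu_x(g^{-1}[\zeta])=\sum_g\nu_{gx}([\zeta])\ge\nu_x([\zeta])\sum_ge^{-\delta d(x,gx)},
\]
so $G$ is convergent. As $G$ is infinite, there is a second atom $[\zeta']$. The flow line $\ell$ determined by $([\zeta],[\zeta'])$ has infinite $\tilde\mu$-measure, whereas $\overline{1_\ell}\le k$. Hence $\mu$ is infinite.
\end{proof}

\noindent\textbf{Standing assumption.} Until the end of Section~\ref{sec:mix}, the density has no atoms. By \eqref{eq:UE}, every $F\in\MF^*$ then fills with $\nu_x$-almost every $\eta$.

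\subsection{Horospherical averages}
For a function $\phi$ on $Q$ put
\[
\phi^+(F)=\int\phi\Big(F,\frac{\eta}{i(F,\eta)}\Big)\frac{d\nu_x(\eta)}{i(F,\eta)^\delta},\qquad
\phi^-(H)=\int\phi\Big(\frac{\xi}{i(\xi,H)},H\Big)\frac{d\nu_x(\xi)}{i(\xi,H)^\delta}.
\]
These too are independent of $x$. Comparing \eqref{eq:m} with \eqref{eq:mu} gives
\begin{equation}\label{eq:fubini}
\tilde\mu(\phi)=m(\phi^+)=m(\phi^-).
\end{equation}

\begin{lemma}\label{lem:avg}
\begin{itemize}
\item[(1)] Each of the maps $\phi\mapsto\phi^\pm$ sends $C_c(Q)$ onto $C_c(\MF^*)$.
\item[(2)] Let $f\in L^1_{\rm loc}(\tilde\mu)$ satisfy $\tilde\mu(f\phi)=0$ for all $\phi\in C_c(Q)$ with $\phi^+=0$. Then $f(F,H)$ agrees almost everywhere with a function of $F$. The same holds with $\phi^-$ and $H$.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry we treat only $\phi^+$. The map $(F,\eta)\mapsto(F,\eta/i(F,\eta))$ identifies the open set of filling pairs in $\MF^*\times\Sigma_x$ with $Q$. So if $\phi\in C_c(Q)$, the integrand defining $\phi^+$ lies in $C_c(\MF^*\times\Sigma_x)$, and $\phi^+\in C_c(\MF^*)$.

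Every point of $\PMF$ fills with some point of the support of $\nu_x$. By compactness, a finite sum of bump functions gives a continuous $\chi_0\ge0$, compactly supported in the set of filling pairs in $\PMF^2$, whose pullback to $Q$ has $\chi_0^+$ continuous and everywhere positive. Put $\chi=\chi_0/\chi_0^+(F)$. For $u\in C_c(\MF^*)$ we have $u(F)\chi\in C_c(Q)$ and $(u(F)\chi)^+=u$. This proves (1).

For (2), take any $\phi\in C_c(Q)$ and apply the hypothesis to $\phi-\phi^+(F)\chi$. With $u=(f\chi)^+\in L^1_{\rm loc}(m)$, formula \eqref{eq:fubini} gives
\[
\tilde\mu(f\phi)=\tilde\mu\big(f\chi\,\phi^+(F)\big)=m(u\phi^+)=\tilde\mu\big(u(F)\phi\big).
\]
Hence $f=u(F)$ almost everywhere.
\end{proof}

\section{Mixing of the geodesic flow}\label{sec:mix}
We first prove Theorem~\ref{thm:intro2}. We then compute limits of correlations in terms of orbit points, and combine the two results to obtain mixing.

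\subsection{Nonarithmeticity}
\begin{theorem}\label{thm:rigid}
If $f\in L^1_{\rm loc}(\tilde\mu)$ and $f(F,H)=u(F)=v(H)$ almost everywhere, for Borel functions $u,v$ on $\MF^*$, then $f$ is almost everywhere constant.
\end{theorem}

This will follow from a lemma in which the group plays no role.

\begin{lemma}\label{lem:convex}
Let $\rho$ be a nonzero finite Borel measure on $\U$ that gives mass zero to each ray. Then it is impossible that, for $\rho$-almost every $H$, the function $i(\cdot,H)$ takes only countably many values outside a $\rho$-null set.
\end{lemma}
\begin{proof}
Suppose that this happens. Take a chart $V$ with $\rho(V)>0$, and an affine subspace $A$ of its weight space of least dimension subject to $\rho(V\cap A)>0$. Choose $H\in V\cap A\cap\U$ such that $i(\cdot,H)$ takes countably many values outside a null set.

By (T3) and (T2), each point of $V\cap\U$ off the ray of $H$ lies in a rational polyhedral cone $C\subset V$ on which $i(\cdot,H)$ is linear. There are only countably many rational polyhedral cones. So for one such $C$ and some $c>0$, the convex set
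\[
D=\{F\in C\cap A: i(F,H)=c\}
\]
has positive measure. By minimality its affine hull is $A$, so $D$ has an interior point $F$ relative to $A$. For small $s>0$ the point $(1-s)F+sH$ is still in $D$, and (T1) gives the contradiction
\[
c=i\big((1-s)F+sH,H\big)\le(1-s)\,i(F,H)+s\,i(H,H)=(1-s)c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
For $\xi,\eta\in\Sigma_x$ put $u_\xi(s)=u(e^s\xi)$ and $v_\eta(s)=v(e^{-s}\eta)$. By \eqref{eq:mu} and Fubini's theorem, $\nu_x$-almost every $\eta$ has the property that
\[
u_\xi=v_\eta\big(\,\cdot+\log i(\xi,\eta)\big)\quad\text{in }L^1_{\rm loc}(\R),\text{ for $\nu_x$-almost every }\xi.
\]
Call such $\eta$ good, and fix a good $\eta_0$. If $v_{\eta_0}$ is constant, then so is $f$. Otherwise the periods of $v_{\eta_0}$ form a proper closed subgroup $\Gamma<\R$, which is countable. If $\eta$ is good, then for almost every $\xi$ the translation by $\log\big(i(\xi,\eta)/i(\xi,\eta_0)\big)$ takes $v_\eta$ to $v_{\eta_0}$, so these numbers lie in one coset of $\Gamma$. The image $\rho$ of $\nu_x$ under $\xi\mapsto\xi/i(\xi,\eta_0)$ then contradicts Lemma~\ref{lem:convex}.
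\end{proof}

\subsection{Directions of orbit points}
Fix $x,y\in\T(S)$. Write $d_g=d(x,gy)$ and $N(R)=\#\{g\in G:d_g\le R\}$. For each $g$ choose $(\xi_g,\xi'_g)\in Q$ over $x$ such that $a_{d_g}(\xi_g,\xi_g')$ lies over $gy$, and write the latter point as $g(\eta'_g,\eta_g)$. Thus
\begin{equation}\label{eq:svd}
\xi_g,\xi'_g\in\Sigma_x,\qquad\eta_g,\eta'_g\in\Sigma_y,\qquad
g\eta'_g=e^{d_g}\xi_g,\qquad g\eta_g=e^{-d_g}\xi'_g,
\end{equation}
and $i(\xi_g,\xi'_g)=i(\eta_g,\eta'_g)=1$. This resembles a singular value decomposition of $g$. The relations are symmetric under the exchange $(g,x,\xi,\xi')\leftrightarrow(g^{-1},y,\eta,\eta')$. For $E\in\MF$ and $F=e^{-d_g}gE$, they give, together with \eqref{eq:ineq},
\begin{equation}\label{eq:three}
|F|_x\le|E|_y,\qquad i(F,\xi_g)\le e^{-2d_g}|E|_y,\qquad i(F,\xi'_g)=i(E,\eta_g).
\end{equation}

Let $W=\Sigma_x\times\Sigma_y\times\R$, and let $W_0$ consist of the $(\xi,\eta,t)\in W$ with $\xi,\eta\in\U$. Writing $\mathcal D_w$ for the Dirac mass at $w$, put, for $R\ge0$,
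\[
w_R(g)=(\xi_g,\eta_g,d_g-R),\qquad\Theta_R=e^{-\delta R}\sum_{g\in G}\mathcal D_{w_R(g)}.
\]
Convergence of measures on $W$ is always tested against $C_c(W)$.

\begin{lemma}\label{lem:rankone}
Suppose that
\begin{equation}\label{eq:seq}
R_n\to\infty\quad\text{and}\quad w_{R_n}(g_n)\to(\xi,\eta,t)\in W_0.
\end{equation}
Then for every $E\in\MF$,
\[
e^{-R_n}g_nE\to e^t\,i(E,\eta)\,\xi,\qquad e^{-R_n}g_n^{-1}E\to e^t\,i(E,\xi)\,\eta.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:three}, the pairs $(e^{-d_{g_n}}g_nE,\xi'_{g_n})$ stay in a compact set, and every accumulation point $(F,\xi')$ satisfies $i(F,\xi)=0$ and $i(F,\xi')=i(E,\eta)$. By \eqref{eq:UE}, $F$ is a multiple of $\xi$. Since $i(\xi,\xi')=1$, it equals $i(E,\eta)\xi$. This gives the first limit, and the second is symmetric.
\end{proof}

\subsection{Shadows}
\begin{lemma}\label{lem:shadow}
We have $N(R)=O(e^{\delta R})$. Every sequence $R_n\to\infty$ has a subsequence along which $\Theta_{R_n}$ converges, and every such limit $\Theta$ is carried by $W_0$.
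\end{lemma}
\begin{proof}
Choose a compact set $K\subset\U\cap\{|E|_y\le1\}$ with $m(K)>0$. The function $\eta\mapsto\int_Ki(E,\eta)\,dm(E)$ is continuous and positive on $\Sigma_y$, and its integrand is at most $1$. So there is $\epsilon>0$ such that $K_\eta=\{E\in K:i(E,\eta)\ge\epsilon\}$ has measure at least $\epsilon$ for all $\eta\in\Sigma_y$. Define the \emph{shadow} of $g$ to be
\[
O_g=e^{-d_g}gK_{\eta_g},\qquad\text{so that}\quad m(O_g)\ge\epsilon e^{-\delta d_g}.
\]

Let $G_R=\{g:|d_g-R|<1\}$. We claim that the shadows $O_g$, $g\in G_R$, overlap with multiplicity bounded independently of $R$. Given $F\in O_h$, put $H=\xi'_h/i(F,\xi'_h)$ and $q=(F,H)\in Q$. Then $|H|_x\le1/\epsilon$ by \eqref{eq:three}. For every $g\in G_R$ with $F\in O_g$, the point $g^{-1}a_{d_g}q=(e^{d_g}g^{-1}F,e^{-d_g}g^{-1}H)$ lies in
\[
L=\{(E,E'):E\in K,\ |E'|_y\le1/\epsilon,\ i(E,E')=1\}.
\]
This set is compact, and it lies in $Q$ because $K\subset\U$. So $\pi(L)$ lies in a ball about $y$, of radius $r$ say, and $gy$ is within $r+1$ of $\pi(a_Rq)$. There are at most $\#\{k\in G:d(y,ky)\le2r+2\}$ such $g$, which proves the claim.

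By the claim and \eqref{eq:three}, there is $C$ such that for all $R$ and all compact $Z\subset\Sigma_x$,
\[
e^{-\delta R}\,\#\{g\in G_R:\xi_g\in Z\}\le C\,m\Big\{F:|F|_x\le1,\ \min_{\xi\in Z}i(F,\xi)\le e^{2-2R}\Big\}.
\]
Taking $Z=\Sigma_x$ and summing a geometric series gives $N(R)=O(e^{\delta R})$. So the $\Theta_R$ are uniformly bounded on each compact set, and convergent subsequences exist.

As $R\to\infty$, the right side decreases to $C\nu_x(Z)/\delta$, by \eqref{eq:UE}. Hence for open $B\subset\Sigma_x$ and $t\in\R$,
\[
\Theta\big(B\times\Sigma_y\times(t-1,t+1)\big)\le Ce^{\delta t}\,\nu_x(\overline B)/\delta.
\]
Letting $B$ shrink to a compact set $Z\subset\Sigma_x\setminus\U$, we get $\Theta(Z\times\Sigma_y\times\R)=0$. By inner regularity, $\xi\in\U$ for $\Theta$-almost every $(\xi,\eta,t)$. By symmetry the same is true of $\eta$.
\end{proof}

It follows that sums over $G$ can be evaluated by looking only at sequences as in \eqref{eq:seq}.

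\begin{lemma}\label{lem:limit}
Let $h_R:G\to\R$ be uniformly bounded functions with $h_R(g)=0$ when $|d_g-R|>T$, for a fixed $T$. Let $h:W_0\to\R$ be continuous, and suppose that \eqref{eq:seq} always implies $h_{R_n}(g_n)\to h(\xi,\eta,t)$. If $R_n\to\infty$ and $\Theta_{R_n}\to\Theta$, then $e^{-\delta R_n}\sum_gh_{R_n}(g)\to\Theta(h)$.
\end{lemma}
\begin{proof}
Let $I$ be a compact interval containing all values of the $h_R$. Lift $\Theta_{R}$ to $W\times I$ by placing the atom of $g$ at $(w_R(g),h_R(g))$. Any subsequential limit of the lifts of $\Theta_{R_n}$ projects to $\Theta$, so it is carried by $W_0\times I$. Each point of its support is a limit of lifted atoms, so it is carried by the graph of $h$. Now integrate the last coordinate, multiplied by a cutoff function of $t$ equal to $1$ on $[-T,T]$.
\end{proof}

\subsection{Correlations and mixing}
Let $U_Rf=f\circ a_R$, an orthogonal operator on the real Hilbert space $L^2(\mu)$. The functions $\bar\phi$ with $\phi\in C_c(Q)$ are dense in this space. For $u,v\in C_c(\MF^*)$ define $u*v\in C_c(W)$ by
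\[
(u*v)(\xi,\eta,t)=\int_\R u(e^s\xi)\,v(e^{t-s}\eta)\,ds.
\]

\begin{proposition}\label{prop:corr}
If $R_n\to\infty$ and $\Theta_{R_n}\to\Theta$, then for all $\phi,\psi\in C_c(Q)$,
\[
\langle\bar\phi,U_{R_n}\bar\psi\rangle\to\Theta(\phi^+*\psi^-).
\]
\end{proposition}
\begin{proof}
Unfolding gives $\langle\bar\phi,U_R\bar\psi\rangle=e^{-\delta R}\sum_gh_R(g)$, where
\[
h_R(g)=e^{\delta R}\int\phi(q)\,\psi(g^{-1}a_Rq)\,d\tilde\mu(q).
\]
We check the hypotheses of Lemma~\ref{lem:limit}. If $h_R(g)\ne0$, some geodesic of length $R$ starts within bounded distance of $x$ and ends within bounded distance of $gy$, so $|d_g-R|$ is bounded. Next use $\tilde\mu(f)=m(f^-)$, computing $f^-$ with $\nu_{gy}=g_*\nu_y$. With $J=i(e^{-R}g\zeta,H)$ this gives
\[
h_R(g)=\iint\phi\Big(\frac{e^{-R}g\zeta}{J},H\Big)\,
\psi\Big(\frac{\zeta}{J},e^{-R}g^{-1}H\Big)\,J^{-\delta}\,d\nu_y(\zeta)\,dm(H).
\]
Where the integrand is nonzero, $H$ lies in a fixed compact set and $1/J=|\zeta/J|_y$ is bounded. So the integrands are dominated by a single integrable function, and the $h_R$ are uniformly bounded.

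Take a sequence as in \eqref{eq:seq}. By Lemma~\ref{lem:rankone},
\[
e^{-R_n}g_n\zeta\to e^ti(\zeta,\eta)\xi,\qquad
e^{-R_n}g_n^{-1}H\to H':=e^ti(\xi,H)\eta,\qquad J\to i(\zeta,H').
\]
For almost every $(\zeta,H)$ the last limit is positive, and then the arguments of $\phi$ and $\psi$ converge in $Q$. By dominated convergence and the definition of $\psi^-$,
\[
h_{R_n}(g_n)\to\int\phi\Big(\frac{\xi}{i(\xi,H)},H\Big)\,\psi^-(H')\,dm(H).
\]
Substitute $H=\theta/i(e^s\xi,\theta)$ with $\theta\in\Sigma_x$ and $s\in\R$. Then $i(\xi,H)=e^{-s}$, $H'=e^{t-s}\eta$ and $dm(H)=i(e^s\xi,\theta)^{-\delta}\,ds\,d\nu_x(\theta)$. The integral becomes $(\phi^+*\psi^-)(\xi,\eta,t)$, as required.
\end{proof}

\begin{theorem}\label{thm:mix}
As $R\to\infty$, the operators $U_R$ converge weakly to the orthogonal projection onto the constants if $\mu$ is finite, and to $0$ if $\mu$ is infinite.
\end{theorem}
\begin{proof}
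By weak compactness, it suffices to identify the limit $P$ of any weakly convergent sequence $U_{R_n}$ with $R_n\to\infty$. Passing to a subsequence, assume that $\Theta_{R_n}\to\Theta$. Proposition~\ref{prop:corr} gives
\[
\langle\bar\phi,P\bar\psi\rangle=\Theta(\phi^+*\psi^-).
\]
Thus the range of $P$ is orthogonal to $\bar\phi$ whenever $\phi^+=0$. By Lemma~\ref{lem:avg}(2), every element of the range of $P$, lifted to $Q$, is a function of $F$. In the same way every element of the range of $P^*$ is a function of $H$.

Letting first $n$ and then $k$ tend to infinity in $U_{R_n}U_{-R_k}=U_{-R_k}U_{R_n}$ gives $PP^*=P^*P$. So for each $f\in L^2(\mu)$ the function $P^*Pf$ lies in both ranges, and it is constant by Theorem~\ref{thm:rigid}. Now $\langle Pf,Pf\rangle=\langle P^*Pf,f\rangle$. If $\mu$ is infinite, the constant is $0$, so $P=0$. If $\mu$ is finite, we get $Pf=0$ for all $f$ of mean zero, while $P1=1$.
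\end{proof}

\section{Asymptotics of orbit growth}
\begin{theorem}\label{thm:count}
Let $G\le\Mod(S)$ be non-elementary, let $x,y\in\T(S)$, and let $N(R)=\#\{g\in G:d(x,gy)\le R\}$. As $R\to\infty$, the following hold.
\begin{itemize}
\item[(1)] If $G$ is convergent, then $e^{-\delta R}N(R)\to0$.
\item[(2)] If $\mu_G$ is infinite, then $e^{-\delta R}N(R)\to0$.
\item[(3)] If $\mu_G$ is finite, then $e^{-\delta R}N(R)\to\|\nu_x\|\|\nu_y\|/(\delta\|\mu_G\|)$.
\end{itemize}
\end{theorem}
\begin{proof}
In the sum $e^{-\delta R}N(R)=\sum_ge^{-\delta R}1_{d_g\le R}$, each term tends to $0$ and is at most $e^{-\delta d_g}$. So (1) follows by dominated convergence. By (1) and Lemma~\ref{lem:atoms}, in (2) and (3) we may assume that the density has no atoms. They are then the case $f=1$ of the next theorem.
\end{proof}

Let $X$ be the Gardiner--Masur compactification \cite{GaM}. It is the closure of the image of $\T(S)$ under $z\mapsto[(|\alpha|_z)_\alpha]$ in the projective space of nonnegative functions on the set of simple closed curves $\alpha$. It contains $\PMF$ by way of $[F]\mapsto[(i(F,\alpha))_\alpha]$. Put $\kappa=1/\|\mu_G\|$, with $\kappa=0$ if $\mu_G$ is infinite.

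\begin{theorem}\label{thm:equi}
Suppose that the density has no atoms, as is the case when $\mu_G$ is finite. Then for every $f\in C(X\times X)$,
\[
\lim_{R\to\infty}e^{-\delta R}\sum_{d(x,gy)\le R}f(gy,g^{-1}x)=\frac{\kappa}{\delta}\iint f\,d\nu_x\,d\nu_y.
\]
\end{theorem}
\begin{proof}
We first show that $\Theta_R$ converges to $\Theta_\infty=\kappa\,\nu_x\otimes\nu_y\otimes e^{\delta t}dt$. By Lemma~\ref{lem:shadow} it suffices to consider a subsequential limit $\Theta$. Given $u,v\in C_c(\MF^*)$, use Lemma~\ref{lem:avg}(1) to write $u=\phi^+$ and $v=\psi^-$. Proposition~\ref{prop:corr}, Theorem~\ref{thm:mix}, \eqref{eq:fubini} and \eqref{eq:m} give
\[
\Theta(u*v)=\kappa\,\tilde\mu(\phi)\tilde\mu(\psi)=\kappa\,m(u)m(v)=\Theta_\infty(u*v).
\]
Take $u(e^s\xi)=u_0(\xi)k(s)$ and $v(e^s\eta)=v_0(\eta)k_j(s)$, where $u_0,v_0$ are continuous, $k\in C_c(\R)$, and $(k_j)$ is an approximate identity. Then $u*v\to u_0(\xi)v_0(\eta)k(t)$ uniformly, with supports in a fixed compact set. Such products determine a Radon measure on $W$, so $\Theta=\Theta_\infty$.

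Along a sequence as in \eqref{eq:seq}, Lemma~\ref{lem:rankone} gives, for every curve $\alpha$,
\[
e^{-R_n}|\alpha|_{g_ny}=|e^{-R_n}g_n^{-1}\alpha|_y\to e^ti(\alpha,\xi).
\]
So $g_ny\to[\xi]$ in $X$, and symmetrically $g_n^{-1}x\to[\eta]$. For $k\in C_c(\R)$, Lemma~\ref{lem:limit} now gives
\[
e^{-\delta R}\sum_gf(gy,g^{-1}x)\,k(d_g-R)\to\kappa\int k(t)e^{\delta t}\,dt\iint f\,d\nu_x\,d\nu_y.
\]
We may assume $f\ge0$. Approximating from above and below, the same then holds for $k=1_{(-T,0]}$. By Lemma~\ref{lem:shadow}, the terms with $d_g\le R-T$ contribute $O(e^{-\delta T})$, uniformly in $R$. Letting $T\to\infty$ finishes the proof.
\end{proof}

\section{Applications}
\noindent\textbf{The full mapping class group.}
The proof of Theorem~\ref{thm:count}(3) works for a conformal density of any dimension $\delta>0$, so the critical exponent need not be known in advance. For $G=\Mod(S)$ take $m$ to be the Thurston measure, with $\delta=\dim\MF$. By Masur \cite{Mas} and Veech \cite{Vee}, it is carried by $\U$ and $\mu_G$ is finite. This recovers the lattice point asymptotics of \cite{ABEM}.

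\medskip\noindent\textbf{Convex cocompact subgroups.}
For these groups $\mu_G$ has compact support and is finite \cite{Gek}. So Theorem~\ref{thm:count}(3) applies, with no condition on the strata that contain the pseudo-Anosov axes, as in \cite{GM}.

\begin{thebibliography}{99}
\bibitem{AH} F. Arana-Herrera, \emph{Effective mapping class group dynamics II: Geometric intersection numbers}, arXiv:2104.01694.
\bibitem{ABEM} J. Athreya, A. Bufetov, A. Eskin and M. Mirzakhani, \emph{Lattice point asymptotics and volume growth on Teichm\"uller space}, Duke Math. J. 161 (2012).
\bibitem{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).
\bibitem{CK0} I. Choi and D. M. Kim, \emph{Invariant measures on the space of measured laminations for subgroups of mapping class group}, arXiv:2510.23256.
\bibitem{CK} I. Choi and D. M. Kim, \emph{Non-arithmeticity of length spectra of subgroups of mapping class groups}, arXiv:2605.13064.
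\bibitem{Coud} Y. Coud\`ene, \emph{On invariant distributions and mixing}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{Coul} R. Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, Ergodic Theory Dynam. Systems 44 (2024).
\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Effective counting of simple closed geodesics on hyperbolic surfaces}, J. Eur. Math. Soc. 24 (2022).
\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem{GaM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991).
\bibitem{Gek} I. Gekhtman, \emph{Dynamics of convex cocompact subgroups of mapping class groups}, arXiv:1204.1741.
\bibitem{GM} I. Gekhtman and B. Ma, \emph{Dynamics of subgroups of mapping class groups}, arXiv:2311.03779. Numbering refers to the version of November 2023.
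\bibitem{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979).
\bibitem{Ker} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980).
\bibitem{Link} G. Link, \emph{Equidistribution and counting of orbit points for discrete rank one isometry groups of Hadamard spaces}, Tunis. J. Math. 2 (2020).
\bibitem{Mar} G. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.
\bibitem{Mas} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. 115 (1982).
\bibitem{Min} Y. Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic 3-manifolds}, Topology 32 (1993).
\bibitem{Mir} M. Mirzakhani, \emph{Simple geodesics on hyperbolic surfaces and the volume of the moduli space of curves}, Ph.D. thesis, Harvard University, 2004.
\bibitem{Pap} A. Papadopoulos, \emph{Geometric intersection functions and Hamiltonian flows on the space of measured foliations on a surface}, Pacific J. Math. 124 (1986).
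\bibitem{PH} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Studies 125, Princeton University Press, 1992.
\bibitem{Rees} M. Rees, \emph{An alternative approach to the ergodic theory of measured foliations on surfaces}, Ergodic Theory Dynam. Systems 1 (1981).
\bibitem{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem{Sul} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
\bibitem{Vee} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).
\bibitem{Yang} W. Yang, \emph{Conformal dynamics at infinity for groups with contracting elements}, arXiv:2208.04861.
\end{thebibliography}
\end{document}
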